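\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\nolinenumbers
\hideLIPIcs

\title{The Second Exponent of d-QBF with Few Existential Variables}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}

\maketitle

\begin{abstract}
Quantified Boolean formulas in CNF of constant arity $d$ with $k$ existential variables can be decided in time $2^{O(k2^k)}|\Phi|$, as shown by Eriksson et al.~[IJCAI 24]. Grigorjew and Lampis~[SAT 26] proved that, under the ETH, a dependence of $2^{2^{o(k)}}$ is impossible for $d=4$. They conjectured that the same holds for $d=3$, and asked whether four quantifier blocks already force a double-exponential dependence.

We determine the leading term of the second exponent for every $d\ge3$, by giving both faster algorithms and stronger lower bounds. For $d\ge4$ the optimal dependence is $2^{2^{(\alpha_d\pm o(1))k}}$, where $1+\alpha_d<2$ is the growth rate of the $(d-2)$-step Fibonacci numbers; in particular $\alpha_4=(\sqrt5-1)/2$. For $d=3$ it is $2^{2^{(1\pm o(1))\sqrt{k\log_2k}}}$, contrary to the conjecture. For the prefix $(\forall\exists)^q$ with $q$ fixed, we give an algorithm with dependence $2^{O(k^e)}$, where $e=\sum_{i=0}^q(d-2)^i$, and show that $e$ is optimal. The lower bounds use a weaker assumption than the ETH, namely that 3-SAT has no $2^{n^{1-\delta}}$-time algorithm for any $\delta>0$.
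\end{abstract}

\section{Introduction}

An instance of the Quantified Boolean Formula problem (QBF) is a propositional formula in which every variable is bound by $\exists$ or $\forall$, and the task is to compute its truth value. The problem is PSPACE-complete, and few natural parameters make it fixed-parameter tractable. One that does was identified by Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan, and Rychlicki~\cite{Eriksson24}. If the matrix is a CNF of constant arity $d$ and only $k$ variables are existential, their algorithm runs in time $2^{O(k2^k)}|\Phi|$.

Grigorjew and Lampis~\cite{GL26} explained the double exponential: under the Exponential Time Hypothesis (ETH), no algorithm has dependence $2^{2^{o(k)}}$, already for $d=4$. For the prefix $\forall\exists$ they gave an algorithm with dependence $k^{O(k^{d-1})}$ and excluded $2^{o(k^{d-1})}$. They conjectured that their main theorem extends to $d=3$, and asked whether it extends to the prefix $\forall\exists\forall\exists$. Even for $d\ge4$ a large gap remains. Their reduction turns a formula of size $m$ into an instance with at most $6\log m+O(1)$ existential variables, so their analysis only places the optimal dependence between roughly $2^{2^{k/6}}$ and $2^{2^k}$.

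\subparagraph*{Our results} Our main result closes this gap. For $d\ge4$, let $\beta_d$ be the unique positive solution of
\begin{equation}\label{eq:beta}
\beta^{-1}+\beta^{-2}+\dots+\beta^{-(d-2)}=1,\qquad\text{and let }\alpha_d=\beta_d-1 .
\end{equation}
Thus $\alpha_4=0.618\ldots$, $\alpha_5=0.839\ldots$, $\alpha_6=0.927\ldots$, and always $1/2<\alpha_d<1$. We strengthen the main theorem of~\cite{GL26} from $2^{2^{o(k)}}$ to $2^{2^{(\alpha_d-\eps)k}}$, and we give an algorithm which shows that $\alpha_d$ is the right constant.

We also answer both questions of~\cite{GL26} in the negative, again with matching bounds. Let
\[
e_0=1,\qquad e_q=1+(d-2)e_{q-1},\qquad\text{so that } e_q=\textstyle\sum_{i=0}^q(d-2)^i .
\]
The table lists the dependence on $k$. Here $d$, $q$ and $\eps>0$ are arbitrary constants, and logarithms are binary.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l}
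Instances & Achieved (Theorem~\ref{thm:algo}) & Excluded (Theorems~\ref{thm:lb4}--\ref{thm:lbq})\\\hline
$d\ge4$, any prefix & $2^{2^{\alpha_dk+O(\log^2k)}}$ & $2^{2^{(\alpha_d-\eps)k}}$\\
$d=3$, any prefix & $2^{2^{(1+\eps)\sqrt{k\log k}}}$ & $2^{2^{(1-\eps)\sqrt{k\log k}}}$\\
$d\ge3$, prefix $(\forall\exists)^q$ & $2^{O(k^{e_q})}$ & $2^{k^{e_q-\eps}}$
\end{tabular}
\end{center}

For example, the prefix $\forall\exists\forall\exists$ admits dependence $2^{O(k^3)}$ for $d=3$ and $2^{O(k^7)}$ for $d=4$. For $q=1$ we have $e_1=d-1$, so the last row also removes the logarithmic factor from the exponent of the algorithm of~\cite{GL26}.

The algorithms are deterministic and unconditional. The lower bounds assume the \emph{Weak ETH}~\cite{Brunner26}, which follows from the ETH. The distinction matters, because a refutation of the ETH has recently been claimed by OpenAI (see~\cite{DiasLima26} for a discussion). The running time claimed there has the form $2^{n^{1-o(1)}}$, which is compatible with the Weak ETH. None of our results depends on whether that claim is correct.

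\subparagraph*{Techniques} Our reductions build on those of~\cite{GL26}, which in turn build on one of Lampis and Mitsou~\cite{LM17}. In~\cite{GL26} the existential player names a true term of a DNF in binary, and the universal player translates the two halves of this name into unary. The statement that the translation is wrong is a smaller DNF, which is handled recursively with fresh variables. Our main change is to reuse variables. The name is cut into pieces of decreasing length, which are translated one at a time. If a piece is translated wrongly, the existential player abandons the name and uses the following pieces to point to the error. A clause has room for $d-2$ pieces, so each piece may be as long as the next $d-2$ together. This is the source of~\eqref{eq:beta}.

For the algorithms we show that the universal player, if she can win, only needs to control a bounded number $N$ of variables of her current block. We can then find her move in a universal set~\cite{NSS95} of size $2^{O(N)}\log n$. To bound $N$ we group the clauses of a minimally false formula by their existential literals, as in~\cite{GL26}, and count each group with a set-pair argument in the style of Bollob\'as~\cite{Bollobas65}, Alon~\cite{Alon85} and Tuza~\cite{Tuza87}. This gives a recurrence whose solution is again governed by~\eqref{eq:beta}. The exact constant for $d=3$ needs a separate, amortized count.

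\subparagraph*{Related work} QBF is PSPACE-complete for constant pathwidth~\cite{AO14}. It is fixed-parameter tractable for treewidth plus the number of alternations~\cite{Chen04}, with a dependence that is a tower of exponentials~\cite{FHP20,LM17}. Eriksson et al.\ have recently studied backdoor parameters~\cite{Eriksson26a,Eriksson26b}. The squishing technique of~\cite{Eriksson26a} also spends alternations to shrink a parameter, in their case the number of disjuncts. For the number of existential variables, we know of no bounds better than those of~\cite{Eriksson24,GL26}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$ is a constant on which the $O$-notation may depend, and $[p]=\{1,\dots,p\}$. A $d$-QBF is a closed prenex formula whose matrix is a set of clauses with at most $d$ literals each. We discard clauses that contain a variable and its negation. Universal variables that follow the last existential one can then be deleted from all clauses without changing the truth value. Hence, unless stated otherwise, we write
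\[
\Phi=\forall\mathbf z_q\,\exists\mathbf y_q\,\cdots\,\forall\mathbf z_1\,\exists\mathbf y_1\;\phi ,
\]
where the existential blocks are non-empty and the universal blocks may be empty. We say that $\Phi$ has $q$ \emph{rounds}. It has $k\ge q$ existential variables and $n$ variables in total. We write $\Phi(\sigma)$ for the result of substituting a partial assignment $\sigma$, and $\Phi-C$ for the result of deleting a clause $C$. The \emph{core} of a clause is the set of its existential literals.

We use the standard game, in which the universal player (she) and the existential player (he) assign their variables in prefix order. She wins if some clause is falsified, and she has a winning strategy exactly when $\Phi$ is false. Strategies are deterministic.

The \emph{Weak ETH} states that for no $\delta>0$ can 3-SAT with $n$ variables and $m$ clauses be solved in time $2^{O((n+m)^{1-\delta})}$. The ETH implies this by the sparsification lemma~\cite{IPZ01}. Replacing $n+m$ by $n$ gives an equivalent hypothesis~\cite[Corollary~2.3]{Brunner26}.

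A family $\mathcal U$ of assignments to $n\ge2$ variables is \emph{$t$-universal} if every partial assignment to at most $t$ variables extends to a member of $\mathcal U$. For $1\le t\le n$, Naor, Schulman, and Srinivasan~\cite{NSS95} construct such a family of size $2^tt^{O(\log t)}\log n$ in time $2^tt^{O(\log t)}n\log n$; see also~\cite[Chapter~5]{Cygan15}.

\section{Lower Bounds}\label{sec:lb}

This section proves three lower bounds, which come from one construction with three choices of parameters.

We say that a $d$-QBF $\Phi$ \emph{encodes} a DNF $\psi(\mathbf x)$ if its first block is $\forall\mathbf x$ and $\Phi(\sigma)\iff\psi(\sigma)$ for every assignment $\sigma$ to $\mathbf x$. In that case $\Phi$ is true exactly when $\psi$ is valid. The negation of a 3-CNF with $m$ clauses is a DNF with $m$ terms. So the Weak ETH fails if, for some $\delta>0$, we can construct an encoding in polynomial time and decide it in time $2^{O(m^{1-\delta})}|\Phi|^{O(1)}$. Below, $\psi$ is a DNF with $m$ terms, $m$ exceeds a suitable constant, and $b=\lceil\log m\rceil$.

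\subsection{The Construction}

A \emph{selector with $b'\ge1$ bits} consists of existential variables $\mathbf y=(y_1,\dots,y_{b'})$, a universal variable $z_v$ for each non-empty binary string $v$ of length at most $b'$, and a DNF $\mathcal D$. For each such $v$, the DNF has the term
\[ z_v\wedge(y_{|v|}\ne\text{the last bit of }v). \]
If $|v|\ge2$, it also has the term $z_v\wedge\neg z_{v^-}$, where $v^-$ is $v$ without its last bit. Thus $\mathcal D$ has fewer than $4\cdot2^{b'}$ terms. It has two properties.
\begin{description}
\item[(S1)] If $z_v=1$ exactly for the prefixes $v$ of $\mathbf y$, then $\mathcal D$ is false.
\item[(S2)] If $\mathcal D$ is false and $z_v=1$, then $v$ is a prefix of $\mathbf y$.
\end{description}
The first is immediate. For the second, the terms of the second kind force $z_{v'}=1$ for all non-empty prefixes $v'$ of $v$, and the terms of the first kind then force each bit of $v$ to agree with $\mathbf y$.

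A \emph{layout} for $\psi$ consists of the following:
\begin{itemize}
\item selectors $(\mathbf y^i,\mathbf z^i,\mathcal D_i)$ with $b_i$ bits for $i\in[p]$, on disjoint sets of fresh variables, partitioned into a sequence of non-empty \emph{layers};
\item sets $P_0,\dots,P_p\subseteq[p]$ of size at most $d-2$;
\item an integer $s\ge1$.
\end{itemize}
We put $\mathcal D_0=\psi$ and $g_i=d-1-|P_i|\ge1$, and require two conditions.
\begin{enumerate}
\item For $i\in[p]$, every selector in $P_i$ lies in a later layer than selector $i$.
\item For $0\le i\le p$, the DNF $\mathcal D_i$ has at most $s^{g_i}\prod_{j\in P_i}2^{b_j}$ terms.
\end{enumerate}

\begin{lemma}\label{lem:layout}
Given a layout with $L$ layers, we can construct a $d$-QBF that encodes $\psi$ and has $L+1$ rounds and $\sum_{i=1}^pb_i+O((p+1)s)$ existential variables. The running time is polynomial in $|\psi|$, $p$, $s$ and the numbers $2^{b_i}$.
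\end{lemma}

\begin{proof}
The prefix starts with $\forall\mathbf x$. For each layer in turn, it then quantifies all $\mathbf y^i$ of the layer existentially, followed by all $\mathbf z^i$ of the layer universally. The last block is existential. It contains variables $f_i$ and $w^i_{g,t}$ for $0\le i\le p$, $g\in[g_i]$ and $t\in[s]$.

An \emph{address for $i$} is a tuple $a=((v_j)_{j\in P_i},(t_g)_{g\in[g_i]})$ with $v_j\in\{0,1\}^{b_j}$ and $t_g\in[s]$. By Condition~2 we can fix a surjection $T_i$ from these addresses onto the terms of $\mathcal D_i$. For every $i$, every address $a$ for $i$, and every literal $l$ of $T_i(a)$, we add the clause
\begin{equation}\label{eq:check}
l\ \vee\ \bigvee_{j\in P_i}\neg z^j_{v_j}\ \vee\ \bigvee_{g\in[g_i]}\neg w^i_{g,t_g},
\end{equation}
which has arity $d$. We also add the \emph{control clauses} $f_0\vee\dots\vee f_p$ and $\neg f_i\vee w^i_{g,1}\vee\dots\vee w^i_{g,s}$ for all $i$ and $g$. These have total length $O((p+1)s)$. They can therefore be split into clauses of arity $3$ in the usual way, with $O((p+1)s)$ further variables in the last block. We argue about the formula before splitting. Fix an assignment $\sigma$ to $\mathbf x$.

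Suppose that $\psi(\sigma)$ is false. The universal player answers every selector as in (S1), so all of $\mathcal D_0,\dots,\mathcal D_p$ are false. If the control clauses are satisfied, there are $i$ and $(t_g)$ with $w^i_{g,t_g}=1$ for all $g\in[g_i]$. For $j\in P_i$ let $v_j$ be the value of $\mathbf y^j$, so that $z^j_{v_j}=1$. This defines an address $a$. The term $T_i(a)$ has a false literal $l$, and the corresponding clause~\eqref{eq:check} is falsified.

Suppose now that $\psi(\sigma)$ is true. The existential player maintains a \emph{target} $(i,a)$, where $a=((v_j),(t_g))$ is an address for $i$, with the following invariant:
\begin{itemize}
\item all variables of $T_i(a)$ have been assigned, and $T_i(a)$ is true;
\item for every $j\in P_i$ whose layer has been played, $\mathbf y^j=v_j$ and $\mathcal D_j$ is false.
\end{itemize}
Initially $i=0$ and $a$ is an address of a true term of $\psi$. In each layer he sets $\mathbf y^j=v_j$ for the selectors $j\in P_i$ of the layer, and sets its other existential variables arbitrarily. If the reply leaves every $\mathcal D_j$ of the layer false, the invariant persists. Otherwise he picks a $j$ in the layer with $\mathcal D_j$ true, and switches to the target $(j,a')$, where $T_j(a')$ is a true term. By Condition~1 no selector of $P_j$ has been played yet, so the invariant holds again.

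In the last block he sets $f_i$ and the variables $w^i_{g,t_g}$ of his final target to $1$, and all other variables to $0$. This satisfies the control clauses. It also satisfies the clauses~\eqref{eq:check} for every $i'\ne i$, since $g_{i'}\ge1$. Consider a clause~\eqref{eq:check} for $i$ and an address $a'$. If $a'=a$, then $l$ is true. If $a'$ differs from $a$ in some $t_g$, then the clause has a true $w$-literal. If it differs in some $v_j$, then the clause has a true $z$-literal by (S2).
\end{proof}

\subsection{Tight Double-Exponential Lower Bound}

\begin{theorem}\label{thm:lb4}
Let $d\ge4$ and $\eps>0$. Unless the Weak ETH is false, $d$-QBF cannot be solved in time $2^{2^{(\alpha_d-\eps)k}}|\Phi|^{O(1)}$, even on instances with $O(\log k)$ rounds.
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_d$ and $\beta=\beta_d$, and assume $\eps<\alpha$. We construct in polynomial time an encoding of $\psi$ with
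\[ k\le\frac{\log m}{\alpha}+O(\log\log m). \]
This suffices, since then $2^{(\alpha-\eps)k}\le m^{1-\eps/\alpha+o(1)}$.

Let $p_0=\lceil\log_\beta b\rceil$, $p=p_0+d-3$ and $s=4$. For $0\le i\le p$ let $b_i=\lceil b\beta^{-i}\rceil$. Selector $i\in[p]$ has $b_i$ bits and forms the $i$-th layer on its own. Every $\mathcal D_i$, including $\mathcal D_0$, has at most $4\cdot2^{b_i}$ terms.

For $i<p_0$ let $P_i=\{i+1,\dots,i+d-2\}$. By~\eqref{eq:beta}, the integer $\sum_{j\in P_i}b_j$ is at least $b\beta^{-i}$, and hence at least $b_i$. This gives Condition~2. For $i\ge p_0$ we have $b_i=1$ and let $P_i=\emptyset$; Condition~2 holds because $8\le4^{d-1}$. Condition~1 is clear.

By Lemma~\ref{lem:layout}, $k\le\sum_{i\ge1}b\beta^{-i}+O(p)=b/\alpha+O(\log b)$. The number of rounds is $p+1=O(\log k)$, as $k\ge b_1\ge b/2$.
\end{proof}

\subsection{Tight Lower Bound for Arity Three}

For $d=3$ a clause has room for only one selector, so selectors can no longer shrink by a constant factor. We use a larger $s$ to shrink them additively.

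\begin{theorem}\label{thm:lb3}
Let $\eps>0$. Unless the Weak ETH is false, $3$-QBF cannot be solved in time $2^{2^{(1-\eps)\sqrt{k\log k}}}|\Phi|^{O(1)}$.
\end{theorem}

\begin{proof}
We construct in polynomial time an encoding with $k\le(1+o(1))b^2/(2\log b)$. This suffices, since then $\sqrt{k\log k}\le(1+o(1))\log m$.

Let $u=\lfloor\log(b/\log b)\rfloor$, $s=4\cdot2^u$ and $p=\lceil b/u\rceil$. Selector $i\in[p]$ has $b_i=(p+1-i)u$ bits and forms the $i$-th layer. Let $P_i=\{i+1\}$ for $i<p$, and $P_p=\emptyset$. Condition~1 is clear. Condition~2 holds because
\[
m\le2^{b_1},\qquad 4\cdot2^{b_i}=s\,2^{b_{i+1}}\ \text{ for }1\le i<p,\qquad 4\cdot2^{b_p}\le s^2 .
\]
Finally, $\sum_ib_i=up(p+1)/2=(1+o(1))b^2/(2\log b)$, while $(p+1)s=O(b^2/\log^2b)$. Since $b_1\le b+u$, Lemma~\ref{lem:layout} runs in polynomial time.
\end{proof}

\subsection{Tight Lower Bound for a Fixed Number of Rounds}

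The case $q=1$ of the following reduction is essentially the two-block reduction of~\cite{GL26}.

\begin{theorem}\label{thm:lbq}
Let $d\ge3$, $q\ge1$ and $\eps>0$. Unless the Weak ETH is false, $d$-QBF with $q$ rounds cannot be solved in time $2^{k^{e_q-\eps}}|\Phi|^{O(1)}$.
\end{theorem}

\begin{proof}
It suffices to construct in polynomial time an encoding with $q$ rounds and $k=O(m^{1/e_q})$. Let $u=\lceil b/e_q\rceil$ and $s=4\cdot2^u$. We use $q-1$ layers, which we label $q-1,\dots,1$ in prefix order. The layer with label $h$ has $d-2$ selectors with $ue_h$ bits each. We give $\psi$ the label $q$. A DNF with label $h$ then has at most $4\cdot2^{ue_h}$ terms.

For a DNF $\mathcal D_i$ with label $h\ge2$, let $P_i$ be the layer with label $h-1$. Condition~2 holds because $s\,2^{u(d-2)e_{h-1}}=4\cdot2^{ue_h}$. For $h=1$ let $P_i=\emptyset$ and use $s^{d-1}\ge4\cdot2^{ue_1}$. Condition~1 is clear. As $q$ is a constant, Lemma~\ref{lem:layout} gives $k=O(u+s)=O(m^{1/e_q})$.
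\end{proof}

\section{Matching Algorithms}\label{sec:algo}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:algo}
A $d$-QBF $\Phi$ with $k$ existential variables can be decided deterministically in the following time:
\begin{enumerate}
\item $2^{2^{\alpha_dk+O(\log^2k)}}|\Phi|^{O(1)}$, if $d\ge4$;
\item $2^{2^{(1+\eps)\sqrt{k\log k}}}|\Phi|^{O(1)}$, if $d=3$, for any fixed $\eps>0$;
\item $2^{O(k^{e_q})}|\Phi|^{O(1)}$, if $\Phi$ has $q$ rounds, for any fixed $q$ and $d\ge3$.
\end{enumerate}
\end{theorem}

The algorithm is the same in all three cases. A \emph{certificate} of a false formula $\Phi$ is a partial assignment to its first block $\mathbf z_q$ such that $\Phi(\sigma)$ is false for every extension $\sigma$ to all of $\mathbf z_q$. Its size is the number of variables it assigns. Let $N(k,q)$ be the least positive integer such that every false $d$-QBF with at most $k$ existential variables and at most $q$ rounds has a certificate of at most that size. Put $N(k)=N(k,k)$, so that $N(k,q)\le N(k)$. The inductions below show in particular that these numbers are finite.

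\begin{lemma}\label{lem:search}
Given an integer $N\ge N(k,q)$, we can decide a $d$-QBF with $k$ existential variables and $q$ rounds in time $2^{O(qN+k\log(2k))}|\Phi|^{O(1)}$.
\end{lemma}

\begin{proof}
Construct a $\min(N,n)$-universal family $\mathcal U$ for the $n$ variables, of size $2^{O(N)}\log n$. Evaluate the game tree in which the existential player is unrestricted, while the universal player may only assign a block according to a member of $\mathcal U$.

If $\Phi$ is true, the existential player still wins. If $\Phi$ is false, the universal player can keep the formula false in every round, because some member of $\mathcal U$ extends a certificate of the current formula. The tree has at most $2^k(2^{O(N)}\log n)^q$ leaves. The bound follows from $(\ln n)^q\le q!\,n$ and $q\le k$.
\end{proof}

It remains to bound the size of certificates.

\subsection{Minimally False Formulas and a Probabilistic Argument}

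A false formula $\Phi$ is \emph{minimally false} if $\Phi-C$ is true for every clause $C$. Every false formula contains a minimally false one with the same prefix, and a certificate of the latter is a certificate of the former. So we may assume that $\Phi$ is minimally false. If some clause has an empty core, then it is the only clause, and there is a certificate of size at most $d$. This is within all the bounds below, so we assume that all cores are non-empty.

Call a clause \emph{outer} if it contains a variable of $\mathbf z_q$. Restricting a winning first move to the variables that occur in the matrix gives a certificate. Its size is at most $d$ times the number of outer clauses.

Call the variables of $\mathbf z_{q-1},\dots,\mathbf z_1$ \emph{inner}. The \emph{type} of an outer clause is the tuple $(E,i_1,\dots,i_j)$, where $E$ is its core and $i_1\ge\dots\ge i_j$ are the indices of the blocks of its inner literals, listed in prefix order. We have $|E|+j\le d-1$, and thus $j\le d-2$. Put $i_0=q$. Let $r_i=|\mathbf y_1|+\dots+|\mathbf y_i|$ be the number of existential variables that follow $\mathbf z_i$, and let $N_i=N(r_i,i)$.

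\begin{lemma}\label{lem:count}
Let $\Phi$ be minimally false and let $N_1,\dots,N_{q-1}$ be finite. For every $t\in\{0,\dots,j\}$, the number of outer clauses of type $(E,i_1,\dots,i_j)$ is at most
\[ 8^j\cdot2^{k-r_{i_t}}\prod_{h=t+1}^jN_{i_h}. \]
\end{lemma}

\begin{proof}
A uniformly random assignment to the inner variables falsifies all inner literals of a clause of this type with probability $2^{-j}$. Fix an assignment $\tau$ that does so for at least a $2^{-j}$ fraction of these clauses, and let $\mathcal F$ be the set of clauses for which it does.

The universal player uses the following strategy. On $\mathbf z_q$ she makes a fixed winning move. On $\mathbf z_i$ with $i<q$, she plays a certificate of size at most $N_i$ of the current formula, and assigns the rest of the block according to $\tau$. The formula stays false, so this strategy wins. For $C\in\mathcal F$, let $\pi_C$ be the assignment obtained when it meets a winning existential strategy for $\Phi-C$. Then $C$ is the only clause falsified by $\pi_C$.

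Partition $\mathcal F$ according to the values that $\pi_C$ gives to the $k-r_{i_t}$ existential variables preceding $\mathbf z_{i_t}$. Let $\mathcal G$ be one part. The assignments $\pi_C$ with $C\in\mathcal G$ all agree on $\mathbf z_q,\dots,\mathbf z_{i_t}$, since the strategy is deterministic. It suffices to show that $|\mathcal G|\le\prod_{h>t}4N_{i_h}$.

For $C\in\mathcal G$, let $A_C$ be the set of variables of the last $j-t$ inner literals of $C$. Let $B_C$ be the set of variables in $\mathbf z_{i_{t+1}},\dots,\mathbf z_{i_j}$ on which $\pi_C$ differs from $\tau$. We claim that
\begin{equation}\label{eq:pairs}
A_C\cap B_C=\emptyset,\qquad A_{C'}\cap B_C\ne\emptyset\quad\text{for distinct }C,C'\in\mathcal G .
\end{equation}
The first statement holds because both $\pi_C$ and $\tau$ falsify the inner literals of $C$. For the second, take a literal of $C'$ that is true under $\pi_C$. It is not in $E$, because $\pi_C$ falsifies $C$. It is not in any of $\mathbf z_q,\dots,\mathbf z_{i_t}$, because there $\pi_C$ agrees with $\pi_{C'}$, which falsifies $C'$. So its variable lies in $A_{C'}$. The literal is false under $\tau$, so this variable also lies in $B_C$.

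We finish with the random-set proof of the set-pair inequality~\cite{Tuza87}. Form a set $W$ by including each variable of $\mathbf z_i$, for $i<q$, independently with probability $1/(2N_i)$. By~\eqref{eq:pairs}, the events ``$A_C\subseteq W$ and $B_C\cap W=\emptyset$'' for $C\in\mathcal G$ are pairwise disjoint. The set $B_C$ meets at most $j-t$ blocks and has at most $N_i$ variables in $\mathbf z_i$. Since $(1-1/(2N_i))^{N_i}\ge1/2$, each event has probability at least $\prod_{h>t}1/(4N_{i_h})$. The probabilities sum to at most $1$, which gives the bound.
\end{proof}

\subsection{Solving the Recurrence}

For few rounds it is enough to use Lemma~\ref{lem:count} with $t=0$.

\begin{lemma}\label{lem:certq}
For all $k,q\ge1$ we have $N(k,q)\le(ck)^{e_q}$, where $c=2d^2\,16^{d-2}$.
\end{lemma}

\begin{proof}
We use induction on $q$. The bound is monotone, so it suffices to consider a minimally false formula with exactly $k$ existential variables and $q$ rounds. Let $K=ck$. The $e_i$ are strictly increasing integers, so the induction hypothesis gives $\sum_{i=1}^{q-1}N_i\le2K^{e_{q-1}}$. (For $q=1$ the sum is empty.)

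For a given $j$ there are at most $(2k)^{d-1-j}$ possible cores. Summing Lemma~\ref{lem:count} with $t=0$ over all types, the number of outer clauses is at most
\[
\sum_{j=0}^{d-2}(2k)^{d-1-j}\bigl(16K^{e_{q-1}}\bigr)^j\le(d-1)\cdot2k\cdot\bigl(16K^{e_{q-1}}\bigr)^{d-2}\le\frac{K^{e_q}}{d}.\qedhere
\]
\end{proof}

For an arbitrary prefix, we average over all choices of $t$.

\begin{lemma}\label{lem:cert4}
For $d\ge4$ we have $\log N(k)\le\alpha_dk+O(\log^2(2k))$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_d$ and $\beta=\beta_d$. There are at most $(2k)^{d-1}k^{d-2}$ types. Choose a constant $c$ such that $d\,8^{d-2}$ times this number is at most $(2k)^c$ for all $k\ge1$, and let $G(k)=2c\log^2(2k)$. We prove $\log N(k)\le\alpha k+G(k)$ by induction on $k$. Again it suffices to consider a minimally false formula with exactly $k$ existential variables.

Fix a type and put $\rho_t=r_{i_t}$, so that $k=\rho_0>\rho_1\ge\dots\ge\rho_j\ge1$. By Lemma~\ref{lem:count} and the induction hypothesis, for every $t$ there are at most $8^j2^{\mu_t}$ outer clauses of this type, where
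\[ \mu_t=k-\rho_t+\sum_{h=t+1}^j\bigl(\alpha\rho_h+G(\rho_h)\bigr). \]
By the choice of $c$, it is enough to show that
\begin{equation}\label{eq:goal}
\min_t\mu_t\le\alpha k+G(k)-c\log(2k).
\end{equation}
If $k-\rho_j\le\alpha k$, this follows by taking $t=j$. Otherwise $j\ge1$ and $\rho_j<(1-\alpha)k<k/2$, so
\begin{equation}\label{eq:drop}
G(k)-G(\rho_j)\ge2c\log(2k)\log(k/\rho_j)\ge2c\log(2k).
\end{equation}

Define weights $\lambda_0=\beta^{-j}$ and $\lambda_t=\alpha\beta^{t-1-j}$ for $t\in[j]$. Their partial sums are $\Lambda_h=\sum_{t<h}\lambda_t=\beta^{h-1-j}$ for $1\le h\le j+1$. In particular the weights sum to $1$, and $\lambda_h=\alpha\Lambda_h$ for $h\in[j]$. Consequently the terms linear in $\rho_1,\dots,\rho_j$ cancel in the weighted average:
\[
\sum_{t=0}^j\lambda_t\mu_t
=\sum_{h=1}^j\lambda_h(k-\rho_h)+\sum_{h=1}^j\Lambda_h\bigl(\alpha\rho_h+G(\rho_h)\bigr)
=\sum_{h=1}^j\Lambda_h\bigl(\alpha k+G(\rho_h)\bigr).
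\]
Since $j\le d-2$, equation~\eqref{eq:beta} gives $\sum_{h=1}^j\Lambda_h=\beta^{-1}+\dots+\beta^{-j}\le1$. Moreover $\Lambda_j=1/\beta>1/2$, and $G(\rho_h)\le G(k)$ for all $h$. The average is therefore at most $\alpha k+G(k)-\frac12(G(k)-G(\rho_j))$. Together with~\eqref{eq:drop} this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Amortized Analysis for Arity Three}

To obtain the exact constant for $d=3$, we count the variables that the universal player needs over a whole play. In this subsection we allow $k=0$ and a final universal block, and write
\[ \Phi=\forall\mathbf u_1\exists y_1\cdots\forall\mathbf u_k\exists y_k\forall\mathbf u_{k+1}\;\phi, \]
where each $y_i$ is a single variable and the blocks $\mathbf u_i$ may be empty.

In the \emph{partial game}, the universal player assigns only a subset of each block $\mathbf u_i$ and pays one unit per variable. Her opponent then assigns the rest of the block. Let $D(k)$ be the least positive integer such that she can win the partial game on every false $3$-QBF with at most $k$ existential variables, paying at most $D(k)$ in every play. Clearly $D(0)\le3$. Her first move in such a strategy is a certificate, so $N(k)\le D(k)$.

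\begin{lemma}\label{lem:rec3}
There is a constant $c$ such that, for all $1\le\ell\le k$,
\[ D(k)\le c\Bigl(k^32^\ell+\sum_{r=0}^{k-\ell}D(r)\Bigr). \]
\end{lemma}

\begin{proof}
Let $\Phi$ be false. By appending unused variables, we may assume that it has exactly $k$ existential variables. Call the variables in $\mathbf u_1,y_1,\dots,\mathbf u_\ell,y_\ell$ \emph{early} and the others \emph{late}.

\emph{The strategy.} In step $i\le\ell$ the current formula $\Phi_i$ is false and has first block $\mathbf u_i$. The universal player picks an assignment $\sigma$ to $\mathbf u_i$ with $\Phi_i(\sigma)$ false. Call the clauses of $\Phi_i$ that avoid $\mathbf u_i$ \emph{old}. All other clauses of $\Phi_i(\sigma)$ are \emph{new}, and have arity at most $2$. She chooses an inclusion-minimal set $R_i$ of new clauses that, together with the old ones and under the prefix of $\Phi_i(\sigma)$, forms a false formula $\Psi_i$. Thus $\Psi_i-C$ is true for each $C\in R_i$.

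For each $C\in R_i$ she picks a clause of $\Phi_i$ that $\sigma$ reduces to $C$, and assigns its variables in $\mathbf u_i$ according to $\sigma$. This costs at most $3|R_i|$. However the block is completed, the resulting formula contains all clauses of $\Psi_i$, so it is false and remains false after $y_i$ is played. After step $\ell$ she wins at a further cost of at most $D(k-\ell)$. We fix a play and bound $\sum_i|R_i|$.

\emph{The easy clauses.} If a clause of $R_i$ has an empty core, it is the only clause of $R_i$. At most $4k^2$ clauses of $R_i$ are purely existential. The others have the form $z\vee w$, with a universal literal $z$ and an existential literal $w$. Fix $i$ and $w$.

At most $2^\ell$ clauses $z\vee w$ of $R_i$ have $z$ early. Indeed, fix a winning universal strategy for $\Psi_i$ in the standard game. Each such clause $C$ is the only falsified clause in some play $\pi_C$ that follows this strategy. If $\pi_C$ and $\pi_{C'}$ agree on the early existential variables, they agree on all early variables. Then $\pi_C$ falsifies $C'$, so $C=C'$.

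If $w$ is early, at most one clause $z\vee w$ of $R_i$ has $z$ late. Indeed, suppose there are two, $C$ and $C'$. A winning existential strategy for $\Psi_i-C$ must always make $w$ true, since otherwise $C'$ could be falsified later. It would then also win $\Psi_i$, a contradiction.

The clauses considered so far contribute $O(k^32^\ell)$ to $\sum_i|R_i|$.

\emph{The late clauses.} It remains to count the clauses $z\vee w$ in which both variables are late. Once such a clause appears in some $R_i$, it is old in all subsequent steps up to $\ell$, so it appears in only one $R_i$. Let $R^w$ be the set of these clauses in $\bigcup_iR_i$ that contain $w$. For $1\le s\le2(k-\ell)$ put
\[ D_s=D(k-\ell-\lceil s/2\rceil),\qquad M_s=4D_s+8k+1. \]
We claim that fewer than $s$ literals $w$ satisfy $|R^w|>M_s$. Given the claim, the $s$-th largest of the numbers $|R^w|$ is at most $M_s$. Hence $\sum_w|R^w|\le8\sum_{r<k-\ell}D(r)+O(k^2)$, and the lemma follows.

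Suppose that $S$ is a set of $s$ such literals. Let $i$ be the last step for which $R_i$ contains a clause of $\bigcup_{w\in S}R^w$, and let $C$ be such a clause. Then $\Psi_i$ contains all of $\bigcup_{w\in S}R^w$. We show that $\Psi_i-C$ is false, contradicting the minimality of $R_i$.

Choose an assignment $\tau$ to the late universal variables uniformly at random. For $w\in S$ let $n_w=|R^w\setminus\{C\}|\ge M_s$, and let $X_w$ count the clauses of $R^w\setminus\{C\}$ whose universal literal is false under $\tau$. These literals are distinct. A pair of opposite literals contributes exactly $1$, and the others contribute independently. So $X_w$ has mean $n_w/2$ and variance at most $n_w/4$. By Chebyshev's inequality,
\[ \Pr[X_w\le n_w/4]\le4/n_w<1/(2k). \]
As $s\le2k$, we can fix $\tau$ such that $X_w>n_w/4>D_s$ for all $w\in S$.

The universal player now plays the standard game on $\Psi_i-C$ as follows. Until $y_\ell$ has been assigned, she follows a winning strategy for $\Psi_i$. The formula $\Psi'$ to which $\Psi_i$ has then been reduced is false. For each variable that has a literal in $S$, fix a value that makes one such literal true, and substitute it in $\Psi'$. This only removes options from the existential player, so the result $\Psi''$ is false. It has at most $k-\ell-\lceil s/2\rceil$ existential variables.

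She now simulates a winning strategy of cost at most $D_s$ for the partial game on $\Psi''$. She ignores her opponent's moves on the fixed variables, and uses $\tau$ for every universal variable she does not pay for. The final assignment differs from $\tau$ on at most $D_s$ late universal variables. Therefore, for every $w\in S$, some clause of $R^w\setminus\{C\}$ has a false universal literal.

If some $w\in S$ ends up false, this clause is falsified. Otherwise her opponent has played exactly the fixed values, so the simulation falsifies a clause of $\Psi_i$. That clause is not $C$, because $C$ contains a literal of $S$. In both cases she wins $\Psi_i-C$.
\end{proof}

\begin{lemma}\label{lem:cert3}
For $d=3$ and every fixed $\gamma>1$ we have $N(k)\le D(k)=O(2^{\gamma\sqrt{k\log k}})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rec3} with $\ell=1$, every $D(k)$ is finite. Let $F(k)=\gamma\sqrt{k\log k}$ and $F(0)=0$. For large $k$, suppose that $D(r)\le A\,2^{F(r)}$ for all $r<k$, where $A\ge1$. Put
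\[ \ell=\lfloor F(k)-4\log k\rfloor\in[k],\qquad\eta=\frac\gamma2\sqrt{\frac{\log k}{k}} . \]
By concavity of the square root, $F(r)\le\gamma\sqrt{r\log k}\le F(k)-\eta(k-r)$ for $r\le k$. Also $\eta\ell=(\gamma^2/2-o(1))\log k$ and $1/(1-2^{-\eta})=O(\sqrt k)$. Lemma~\ref{lem:rec3} gives
\[
D(k)\le cA\,2^{F(k)}\Bigl(\frac1k+\frac{2^{-\eta\ell}}{1-2^{-\eta}}\Bigr)
\le cA\,2^{F(k)}\Bigl(\frac1k+k^{(1-\gamma^2)/2+o(1)}\Bigr).
\]
Since $\gamma>1$, this is at most $A\,2^{F(k)}$ for all $k\ge k_0$, where $k_0$ does not depend on $A$. Choosing $A$ large enough to cover all $k<k_0$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We apply Lemma~\ref{lem:search}. For the first part we take $N$ from Lemma~\ref{lem:cert4}; the factor $q\le k$ is absorbed by the $O(\log^2k)$ term. For the second part we take $N$ from Lemma~\ref{lem:cert3} with $\gamma=1+\eps/2$. For the third part we take $N$ from Lemma~\ref{lem:certq}, and use that $q$ is a constant and $e_q\ge2$.
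\end{proof}

\section{Conclusions and Open Problems}

Assuming the Weak ETH, we have determined the leading term of the second exponent of $d$-QBF for every $d\ge3$, and the degree of the exponent for every fixed number of rounds. The number of rounds in Theorem~\ref{thm:lb4} also has the right order. If $d\ge4$ and $q\le(1-\eps)\log_{d-2}k$, then $e_q\le2k^{1-\eps}$, and Lemmas~\ref{lem:search} and~\ref{lem:certq} give dependence $2^{2^{o(k)}}$.

The bounds on certificate size are tight without any hypothesis. Every certificate of an encoding of $x_1\vee\dots\vee x_m$ must assign all $m$ variables. The reductions of Section~\ref{sec:lb} therefore show that $N(k,q)=\Theta(k^{e_q})$ for fixed $q$, that $\log N(k)=(1+o(1))\sqrt{k\log k}$ for $d=3$, and that
\[ \alpha_dk-O(\log k)\le\log N(k)\le\alpha_dk+O(\log^2k)\qquad\text{for }d\ge4 . \]

Two questions remain. The first is whether the $O(\log^2k)$ term can be lowered to $O(\log k)$, perhaps by extending the amortization of Lemma~\ref{lem:rec3} to higher arity. The second is whether our lower bounds are equivalent to the Weak ETH: would a $2^{n^{1-\delta}}$-time algorithm for 3-SAT lower the constant $\alpha_d$?

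\end{document}
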